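\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\V{{\bf v}}
\def\U{{\bf U}}
\def\W{{\bf W}}
\def\J{{\bf J}}
\def\F{{\bf F}}
\def\bk{{\bf k}}
\def\bP{{\bf P}}
\def\zh{\hat{\bf z}}
\def\vev#1{\langle #1\rangle}
\def\Tr{{\rm Tr}\,}

\begin{document}

\title{Iordanskii Force and Phonon Drag for a Vortex Moving at Finite Mach Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I compute the force exerted by ballistic phonons on a vortex that moves
through a compressible superfluid at any subsonic speed. The Magnus and
Iordanskii forces separate exactly from the rest of the force, and keep their
usual form at all Mach numbers. The remainder begins at second order in the
circulation and depends strongly on the speed of the vortex. I obtain its
leading term in closed form, and find that the $T^5$ phonon friction becomes
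anisotropic, nonlinear, and sensitive to the Gr\"uneisen parameter. I also
extend to all subsonic speeds the third-order correction to the transverse
force.
\end{abstract}

\maketitle

\section{Introduction}

A vortex carried through a superfluid is acted on both by the condensate and
by the thermal excitations. Let $\V_L$ be the velocity of the line, $\kappa$
its circulation about the unit tangent $\zh$, and $\V_s$, $\V_n$ the superfluid
and normal velocities far away. We can write the force per unit length as
\be
\F=\rho_{tot}\kappa\,\zh\times(\V_L-\V_s)
+\rho_n\kappa\,\zh\times(\V_s-\V_n)+\F_r .
\label{total}
\ee
The first two terms are the Magnus and Iordanskii\cite{iordanskii} forces. The
remainder $\F_r$ contains the friction.

A good deal is known when the vortex is at rest in the condensate.
Fetter\cite{fetter} found the phonon scattering amplitude for a fixed vortex,
and Pitaevskii\cite{pitaevskii} that for a vortex free to vibrate. Each gives
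a drag of order $\kappa^2T^5$. Sonin\cite{sonin} traced the transverse force
to an acoustic Bohm-Aharonov effect. Its existence was
disputed\cite{TAN,wexlerthouless}, and later confirmed for a vortex with a
smooth core\cite{flaig}. Recently Furtado {\it et al.}\cite{furtado} found its
$O(\kappa^3)$ correction.

Much less is known when $\U=\V_s-\V_L$ is not zero. Stone\cite{stone}, using
Volovik's analogy with a spinning string\cite{volovik}, argued that the phonon
force is independent of $\U$ to first order in $\kappa$ and in $U/c$, where $c$
is the speed of sound. He left aside compressibility and the higher orders.
Sonin\cite{sonin2} noted that the cross section should depend on $\U$, but
dropped the dependence as a nonlinear effect. Carter, Langlois and
Prix\cite{carter} (see also \cite{sourie}) obtained a lift formula valid at any
speed. It applies to an ideal two-fluid model, so it has no drag, and the
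circulation of the normal component has to be supplied by hand.

In this paper I will find the phonon force for every subsonic $\U$. Define
\be
M=\frac Uc,\qquad \beta=\frac1\gamma=\sqrt{1-M^2},\qquad
u=\frac{d\ln c}{d\ln\rho},\qquad \lambda=(1+u)\gamma^2M .
\ee
An external force is needed to maintain $\U$, and the answer depends on how it
is applied. I set $s=0$ for a vortex that is held rigidly, and $s=1$ for one
that is pulled by a constant force and is free to vibrate. We will see that
$\F_r=O(\kappa^2)$ for all $M<1$, and will find the $\kappa^2$ term for an
arbitrary distribution of phonons. For a thermal distribution, and to first
order in $\W=\V_n-\V_L$, the result is
\be
\F_r=D_\parallel\W_\parallel+D_\perp\W_\perp+D'\,\zh\times\W ,
\ee
where $\W_\parallel$ and $\W_\perp$ are the parts of $\W$ along and across
$\U$, and
\begin{align}
D_\parallel&=D_0\gamma^9\Big[1-\tfrac{16}{35}s+\tfrac15M^2
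+\lambda M\big(1-\tfrac25s+\tfrac15M^2\big)
+\lambda^2\big(\tfrac34+\tfrac12M^2+\tfrac3{40}M^4\big)\Big],\label{Dpar}\\
D_\perp&=D_0\gamma^7\Big[1-\tfrac{16}{35}s+\tfrac35M^2
+3\lambda M\big(1-\tfrac25s+\tfrac15M^2\big)
+\lambda^2\big(\tfrac94+\tfrac72M^2+\tfrac{13}{40}M^4\big)\Big],\label{Dperp}\\
D_0&=\frac{5\zeta(5)\kappa^2(k_BT)^5}{\pi^2\hbar^4c^7}.
\end{align}
The coefficient $D'$ is of order $\kappa^3$. For $s=0$ it is
\begin{multline}
D'=\frac{\pi^4\kappa^3(k_BT)^6}{189\,\hbar^5c^9}\,\gamma^{10}
\Big[1+\tfrac35M^2+\lambda M\big(3+\tfrac65M^2\big)\\
+\lambda^2\big(\tfrac92+\tfrac{27}4M^2+\tfrac32M^4\big)
+\lambda^3M\big(\tfrac92+4M^2+\tfrac35M^4\big)\Big].
\label{Dprime}
\end{multline}
There is no expansion in $M$ in these formulae. We will also find, in
(\ref{drag}), the complete nonlinear $\kappa^2$ drag on a vortex drawn through
fluid at rest. As far as I know, none of these has been given before for
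$M\ne0$. The nearest analogue is the velocity dependent phonon wind on a
dislocation\cite{alshits,blaschke}.

The setting is an ideal barotropic fluid containing a vortex with a smooth
core. The phonons do not collide with one another. I work to second order in
their amplitude, expand in powers of $\kappa$, and then take their wavelength
to be long compared to the core.

Section two separates the Magnus and Iordanskii forces from $\F_r$. In section
three I will express $\F_r$ through a scattering amplitude and compute this
amplitude for a moving vortex. Section four performs the thermal average, and
the last section compares the result with Stone's and describes its
limitations. The angular integrals are collected in an appendix.

\section{The Force on a Bound Vortex}

We work in the rest frame of the vortex, which lies along the $z$ axis, and
begin with the case $s=0$. The action is
\be
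\int d^4x\;p(\mu),\qquad \mu=\mu_0-\dot\phi-\tfrac12v^2,\qquad
\V=\nabla\phi+{\bf A}.
\ee
Here $p$ is the pressure as a function of the chemical potential per unit
mass, so that $\rho=p'$ and $c^2=\rho/p''$. The fixed field ${\bf A}$ has
$\nabla\times{\bf A}=\varpi(r)\zh$, where $\varpi$ is smooth, vanishes outside
a core of radius $r_0$, and integrates to $\kappa$. This is the ``bound
vortex'' of aerodynamics.

Varying $\phi$ gives $\dot\rho+\nabla\cdot\J=0$, with $\J=\rho\V$. The gradient
of the definition of $\mu$ gives
\be
\rho(\dot\V+\V\cdot\nabla\V)+\nabla p=\varpi\,\zh\times\J .
\ee
Outside the core this is Euler's equation. The right hand side is the force
applied to the fluid by whatever holds the vortex, so the mean force on the
holder is
\be
\F=-\int d^2r\,\varpi\,\zh\times\vev{\J}.
\label{local}
\ee
The angular brackets indicate an average over time. Since (\ref{local}) is a
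transfer of true momentum, we need make no assumption about the momentum of a
phonon.

Now write $\phi=\phi_{(0)}+\psi+\phi_{(2)}$, where $\phi_{(0)}$ describes the
steady flow, $\psi$ is a sound wave, and $\phi_{(2)}$ is the mean flow that the
wave drives at second order. A term in $\phi_{(2)}$ proportional to $t$ can be
absorbed in $\mu_0$. From here on $\V$, $\rho$ and $c$ refer to the steady
flow. I assume this to be subsonic everywhere, as it is for small
$\kappa/cr_0$, with $\V-\U=O(1/r)$ and $\nabla\V=O(1/r^2)$. The sound obeys
Unruh's equation\cite{unruh}, with lagrangian
\be
L_{(2)}=\frac{\rho}{2c^2}(\dot\psi+\V\cdot\nabla\psi)^2-\frac\rho2(\nabla\psi)^2 .
\label{L2}
\ee
The mass current is minus the derivative of the lagrangian with respect to
$\V$. Its mean is therefore
\be
\vev\J=\rho\V+{\cal M}\nabla\phi_{(2)}+\J^w,\qquad
{\cal M}_{ij}=\rho\Big(\delta_{ij}-\frac{v_iv_j}{c^2}\Big),\qquad
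\J^w=-\frac{\partial\vev{L_{(2)}}}{\partial\V}.
\label{meanJ}
\ee
In the last expression $\rho$ and $c$ depend on $\V$ through
$\mu=\mu_0-v^2/2$.

Let the incident wave have $N$ phonons of wave vector $\bk$ per unit volume.
Using $p'''=\rho(1-2u)/c^4$ we find that it changes the mean density by
$\partial\vev{L_{(2)}}/\partial\mu=-uN\hbar k/c$, and that it carries the current
\be
\J^w_\infty=N\hbar\,(\bk-uk\,\U/c).
\label{Jw}
\ee
Summing over waves, the total current at infinity is
\be
\J_\infty=\rho_{tot}\U+\sum N\hbar\bk=\rho_{tot}(\V_s-\V_L)+\rho_n(\V_n-\V_s),
\ee
where $\rho_{tot}$ is the actual mean density. The second equality is the
definition of $\rho_n$, and holds for any subsonic counterflow.

We need only the standard picture of the wave far from a $1/r$
scatterer\cite{sonin,shelankov}. It is a plane wave with a slowly varying
eikonal phase, plus a scattered wave of amplitude $O(r^{-1/2})$, except in a
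forward wake of angular width $O(r^{-1/2})$ where it is merely bounded. The
average of $|\J^w-\J^w_\infty|$ over a circle therefore decays as $r^{-1/2}$, up
to logarithms. The mean flow is fixed by the elliptic equation
$\nabla\cdot\vev\J=0$. We take the solution for which $|\nabla\phi_{(2)}|$,
similarly averaged, tends to zero. This is what it means for $\U$ to be the
superfluid velocity at infinity.

Since $\V$ has curl $\varpi\zh$, equation (\ref{local}) can be written
\be
F_j=-\kappa(\zh\times\J_\infty)_j
+\int d^2r\,(\vev\J-\J_\infty)_l\,(\partial_jv_l-\partial_lv_j).
\ee
The current is conserved, so the term with $\partial_lv_j$ is the flux of
$(v_j-U_j)(\vev\J-\J_\infty)$ through a large circle. This tends to zero. The
term with $\partial_jv_l$ has three parts, one for each term in (\ref{meanJ}).
The steady part is
\be
(\rho\V-\rho_\infty\U)\cdot\partial_j\V=-\partial_j(p+\rho_\infty\U\cdot\V).
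\ee
It integrates to zero because $p+\rho_\infty\U\cdot\V$ is stationary at
$\V=\U$, and so is constant to $O(1/r^2)$. The mean-flow part is
$\nabla\phi_{(2)}\cdot{\cal M}\partial_j\V$. It too is a divergence, because
$\nabla\cdot({\cal M}\partial_j\V)=\partial_j\nabla\cdot(\rho\V)=0$, and its
surface term vanishes because $\phi_{(2)}=o(r)$. We are left with
\be
\F=-\kappa\,\zh\times\J_\infty+\F_r,\qquad
(F_r)_j=\int d^2r\,(\J^w-\J^w_\infty)\cdot\partial_j\V .
\label{exact}
\ee

This is (\ref{total}), with an explicit remainder. We have expanded in neither
$\kappa$ nor $M$, and without phonons (\ref{exact}) is Glauert's form of the
lift theorem\cite{glauert}. The integral converges absolutely, so there is no
conditionally convergent sum to interpret. Each of its two factors vanishes
with $\kappa$, so $\F_r=O(\kappa^2)$.

\section{Scattering at Finite Mach Number}

Absolute convergence allows us to evaluate $\F_r$ by screening the vortex, as
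Gordon did for the Coulomb field\cite{gordon}. In $L_{(2)}$, multiply $\V-\U$ by
a smooth function of $r/R$ that equals one for $r<R$ and zero for $r>2R$. The
far-field estimates continue to hold. As $R\to\infty$ the wave at fixed $r$
differs from the unscreened one only by a constant phase, so the integral in
(\ref{exact}) tends to $\F_r$. For the screened flow $\int\partial_j\V\,d^2r=0$,
and $\J^w_\infty$ drops out. What remains is the derivative of
$\int\vev{L_{(2)}}d^2r$ with respect to the position of the scatterer. By
Noether's theorem this is the rate at which the phonons lose pseudo-momentum
$\hbar\bk$, and for a short-range scatterer we can find it in the usual way.

Set $c=1$ and $\U=M\hat{\bf x}$. A phonon has frequency $\omega=k$ relative to
the fluid and $\Omega=\omega+Mk_x$ relative to the vortex. It is convenient to
make the acoustic Lorentz transformation
\be
K=\gamma\Omega,\qquad
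{\bf K}=\big(\gamma(k_x+M\omega),\,k_y,\,k_z\big)
=K\big(\eta\cos\theta,\,\eta\sin\theta,\,\pm\sqrt{1-\eta^2}\big).
\ee
Then $d^3k/\omega=d^3K/K$, and
\be
\omega=\gamma Kd,\qquad d=1-M\eta\cos\theta,\qquad
k_x=\gamma(K_x-MK)=\beta K_x-M\omega .
\label{boost}
\ee
Scattering conserves $\Omega$ and $k_z$, so it changes only $\theta$. The
$S$-matrix is a unitary operator $S=e^{iH}$ on functions of $\theta$, with
measure $d\theta/2\pi$. I will use primes for the outgoing phonon, and put
\be
\sigma=\tfrac12(\theta'+\theta),\qquad\chi=\tfrac12(\theta'-\theta).
\ee

For a wave $\psi e^{-i\Omega t}+{\rm c.c.}$, write the perturbation of
$\vev{L_{(2)}}$ by the vortex as $-\rho\,\psi^*V\psi$. The matrix element between
normalized phonon states is then $\hbar V(\bk',\bk)/2\sqrt{\omega\omega'}$. The
density of final states is
\be
\int d^2k'\,\frac{\delta(\Omega-\Omega')}{\omega'}=\gamma\int d\theta' .
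\ee
It follows that $H=-\gamma V/2$ in first Born approximation, and that phonons
are scattered into $d\theta'/2\pi$ at the rate
$(N/\gamma\omega)|(S-1)(\theta',\theta)|^2$. Let $\bP$ be multiplication by the
in-plane part of $\bk(\theta)$. We multiply the rate by $\hbar(\bk-\bk')$,
integrate, and use unitarity to obtain
\be
\F_r=\lim_{R\to\infty}\frac{N\hbar}{\gamma\omega}
\big(\bP-e^{-iH}\bP e^{iH}\big)(\theta,\theta).
\label{Smatrix}
\ee

Now expand $H=H_1+H_2+\cdots$ in powers of $\kappa$. The screened kernels are
smooth, so $[\bP,H_n]$ vanishes on the diagonal. There is also a symmetry.
Reversing $\kappa$ replaces $\V({\bf r})$ by $\V(-{\bf r})$, and this conjugates
the hermitian kernel $V(\bk',\bk)$. Therefore $H(-\kappa)=H(\kappa)^T$, so $H_1$
is antisymmetric and $H_2$ is symmetric. Each double commutator of $\bP$ with
one $H_1$ and one $H_2$ is then antisymmetric, and also vanishes on the
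diagonal. This leaves
\be
\F_r=\lim_{R\to\infty}\frac{N\hbar}{\gamma\omega}
\Big(\tfrac12[[\bP,H_1],H_1]+\tfrac i6[[[\bP,H_1],H_1],H_1]\Big)(\theta,\theta)
+O(\kappa^4).
\label{series}
\ee
The first Born amplitude thus determines the force through {\it third\/} order.

To find this amplitude we need the first-order flow $\V_v=\V-\U$. It has curl
$\varpi$, and the continuity equation gives
$\beta^2\partial_x(v_v)_x+\partial_y(v_v)_y=0$. Let ${\bf q}=\bk'-\bk$ and
${\bf Q}={\bf K}'-{\bf K}=(\beta q_x,q_y)$. For $qr_0\ll1$ the unscreened Fourier
transform is
\be
\V_v({\bf q})=i\kappa\,\frac{(Q_y,\,-\beta Q_x)}{Q^2}.
\ee
The vortex also shifts the chemical potential by $-M(v_v)_x$. This is of first
order in $\kappa$ as soon as $M\neq0$, so we must keep the resulting changes in
$\rho$ and $c$. Expanding (\ref{L2}) gives
\be
V=\V_v({\bf q})\cdot(\omega'\bk+\omega\bk')
+M(v_v)_x({\bf q})\big[(1-2u)\omega\omega'-\bk\cdot\bk'\big].
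\ee
We substitute $k_x=\beta K_x-M\omega$ and use the invariant
$\omega\omega'-\bk\cdot\bk'=Q^2/2$ to get
\be
V=i\kappa\left[\beta(\omega+\omega')\frac{({\bf K}\times{\bf K}')_z}{Q^2}
+\frac{MQ_y}2-2(1+u)M\omega\omega'\frac{Q_y}{Q^2}\right].
\label{Vheld}
\ee

Before simplifying this, let us allow the vortex to vibrate. A displacement
${\bf X}(z,t)$ of the core changes ${\bf A}$, and adds a scalar potential, only
near the core. None of the surface terms in the last section is affected.
Once the terms containing ${\bf X}$ are included in $L_{(2)}$, the remainder is
again the derivative of $\int\vev{L_{(2)}}d^2r$ with respect to the mean position,
and is given by (\ref{Smatrix}). By (\ref{local}) and galilean invariance, the
oscillating force on the core is $\kappa\zh\times(\rho\dot{\bf X}-\J_{(1)})$,
where $\J_{(1)}$ is the mass current linear in $\psi$. The tension and inertia
of the line are of order $\kappa^2$, so to first order the new terms are
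\be
L_X=\kappa\big({\bf X}\times\J_{(1)}-\tfrac12\rho\,{\bf X}\times\dot{\bf X}\big)_z .
\ee
If the external force is constant we have $\rho\dot{\bf X}=\J_{(1)}$ in the
plane, and $L_X=\frac12\kappa({\bf X}\times\J_{(1)})_z$. For a plane wave the
in-plane current is $i\rho(\beta K_x,K_y)\psi$, and so
${\bf X}=-(\beta K_x,K_y)\psi/\Omega$. This adds
$-i\kappa({\bf K}\times{\bf K}')_z/K$ to $V$.

We now insert
\begin{gather}
{\bf Q}=2K\eta\sin\chi\,(-\sin\sigma,\cos\sigma),\qquad
({\bf K}\times{\bf K}')_z=K^2\eta^2\sin2\chi,\nonumber\\
\beta(\omega+\omega')=2K(1-M\eta\cos\sigma\cos\chi),
\end{gather}
and arrive at the amplitude for a moving vortex,
\begin{gather}
H_1(\theta',\theta)=-i\epsilon\,\frac{a}{\sin\chi},\qquad
\epsilon=\tfrac12\gamma\kappa K,\nonumber\\
a=\cos\chi-M\eta\cos\sigma\cos2\chi-\frac\lambda\eta\,dd'\cos\sigma
-s\eta^2\sin\chi\sin2\chi .
\label{amplitude}
\end{gather}
At $M=0$ and $\eta=1$ this is proportional to Fetter's $\cot\chi$ when $s=0$,
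and to Pitaevskii's $\cot\chi\cos2\chi$ when $s=1$.

The second-order term in (\ref{series}) contains
$\int(\bk-\bk')|H_1|^2d\theta'/2\pi$. Close to the forward direction the
screened $|H_1|^2$ is even in ${\bf q}$ to leading order, while $\bk-\bk'$ is
odd. The limit $R\to\infty$ therefore gives a principal value. With
$z=e^{i\theta}$,
\be
\F_2=\frac{N\hbar\gamma\kappa^2K^3\eta}{2\omega}\,(\gamma g_x,\,g_y),\qquad
g_x+ig_y=z\;{\rm P}\!\!\int\frac{d\theta'}{2\pi}\,a^2(1-i\cot\chi).
\label{F2}
\ee
At fixed $\theta$ the function $a$ has only two harmonics,
$a={\rm Re}\,(a_1e^{i\chi}+a_3e^{3i\chi})$, where
\be
a_3=\tfrac12(s\eta^2-M\eta zb),\qquad a_1=db-a_3,\qquad b=1-\frac{\lambda d}\eta z .
\ee
The mean of $(1-i\cot\chi)e^{2in\chi}$ is $1$ for $n\ge0$ and $-1$ for $n<0$, so
\be
g_x+ig_y=\frac z2\Big\{|a_1|^2+|a_3|^2
+i\,{\rm Im}\big[(a_1+a_3)^2+2a_3a_1^*\big]\Big\}.
\label{g}
\ee

Equations (\ref{F2}) and (\ref{g}) give the $\kappa^2$ force for any phonon and
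any $M<1$. At $M=0$ the force is along the in-plane part of $\bk$. For a
moving vortex it is not. For example, take $s=0$ and $\bk$ perpendicular to
both $\zh$ and $\U$. To first order in $U$ the part of $\F_2$ across $\bk$ is,
with $c$ restored,
\be
\big(1+\tfrac12u\big)N\hbar k^2\kappa^2\,\U/c^2 .
\ee
This is a transverse force that does not change sign with the circulation.

\section{The Thermal Force}

Let the incident phonons have the Bose distribution $n$ in the energy
$\hbar(\Omega-\W\cdot\bk)$, with $\W$ in the plane and $|\V_n-\V_s|<c$. From
(\ref{boost}),
\be
\Omega-\W\cdot\bk=K\Delta,\qquad
\Delta=\beta-\gamma W_x(\eta\cos\theta-M)-W_y\eta\sin\theta .
\ee
We use $\int K^4n\,dK=24\zeta(5)(k_BT/\hbar\Delta)^5$ in (\ref{F2}), and find
\be
\F_2=\tfrac65D_0\gamma\;\overline{\eta\,(\gamma g_x,\,g_y)\,\Delta^{-5}} .
\label{general}
\ee
The bar denotes an average over the direction of ${\bf K}$, and over $\theta'$
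where it appears. This is the $\kappa^2$ force for arbitrary subsonic values
of both relative velocities.

When $\W=0$ the force vanishes, because $\bk-\bk'$ is odd under the exchange of
$\theta$ and $\theta'$. In the term linear in $\W$ the same exchange lets us
replace $\W\cdot\bk$ by $\W\cdot(\bk-\bk')/2$, and this cancels the pole. Since
$a$ is even in $\sigma$ there is no off-diagonal term, and
\be
D_\parallel=6D_0\gamma^9\,\overline{\eta^2a^2\sin^2\sigma},\qquad
D_\perp=6D_0\gamma^7\,\overline{\eta^2a^2\cos^2\sigma}.
\label{Davg}
\ee
The averages are taken in the appendix, and give (\ref{Dpar}) and
(\ref{Dperp}).

For a vortex drawn through fluid in equilibrium we have $\V_n=\V_s$, so
$\W=\U$ and $\Delta=\gamma d$. The force is along $\U$. Its magnitude, also
worked out in the appendix, is
\be
F_2=\tfrac65D_0c\,\beta^3\big(f_0+\lambda f_1+\lambda^2f_2+sf_3\big),
\label{drag}
\ee
where, with $\ell=-M^{-2}\ln(1-M^2)$,
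\begin{align}
f_0&=\tfrac16M\gamma^8(5-4M^2+2M^4),\nonumber\\
f_1&=\ell-\gamma^2-\tfrac16M^2\gamma^6(7-3M^2),\nonumber\\
f_2&=\frac{\ell-1}{4M}+\tfrac14M\gamma^4(2-M^2),\\
f_3&=\tfrac23\lambda M^2\gamma^6+\frac{15\tanh^{-1}M}{32M^6}
-\frac{\gamma^8(45-165M^2+219M^4-83M^6+32M^8)}{96M^5}.\nonumber
\end{align}
For a slowly moving rigid vortex this becomes
\be
F_2=D_0U\Big[1+\big(\tfrac9{20}-\tfrac12u+\tfrac34u^2\big)M^2+\cdots\Big].
\ee
As $M\to1$ we have instead
\be
F_2\sim\tfrac1{10}D_0c\,\gamma^5\times
\begin{cases}3u^2-2u+1,& s=0,\\ 3(1+u)^2,& s=1.\end{cases}
\ee

We turn to the third-order term in (\ref{series}), taking $s=0$ and working to
first order in $\W$. The distribution is
$n(\Omega)-\W\cdot\bP\,\partial n/\partial\Omega$, and the integral over
$\theta$ turns the diagonal of a kernel into a trace. The first part of the
distribution contributes the trace of a commutator, which is zero. For the
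second we put $C_j=[P_j,H_1]$ and use cyclicity:
\be
\Tr\big(P_i\,[[C_j,H_1],H_1]\big)=\Tr\big(H_1[C_j,C_i]\big).
\ee
This is antisymmetric in $i$ and $j$, so the force has the form
$D'\zh\times\W$.

Apart from a constant, $\bP=K\eta(\gamma\cos\theta,\sin\theta)$. Define
$C=[z,H_1]$ and $w=z^*H_1z-H_1$, so that $C=-zw$, $CC^\dagger=zw^2z^*$ and
$C^\dagger C=w^2$. Then
\be
\Tr\big(H_1[C_y,C_x]\big)
=\frac i2\gamma K^2\eta^2\,\Tr\big(H_1[C,C^\dagger]\big)
=\frac i2\gamma K^2\eta^2\,\Tr w^3 .
\ee
The kernel of $w$ is $(e^{-2i\chi}-1)H_1$. It is bounded uniformly in $R$,
because the screened $\V_v({\bf q})$ is $O(1/q)$, and it tends pointwise to
$-2\epsilon ae^{-i\chi}$. We may therefore remove the screening inside the
trace. The appendix shows that $\Tr w^3=-2\epsilon^3\tau$, with
\begin{multline}
\tau=1+\tfrac34M^2\eta^2+3\lambda M\big(1+\tfrac12M^2\eta^2\big)
+3\lambda^2\big(\eta^{-2}+\tfrac94M^2+\tfrac58M^4\eta^2\big)\\
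+\lambda^3M\big(3\eta^{-2}+4M^2+\tfrac34M^4\eta^2\big).
\label{tau}
\end{multline}
Collecting the factors,
\be
D'=\frac{\hbar}{12\pi^2}\,\overline{\eta^2\tau}
\int_0^\infty K^3\epsilon^3\Big(-\frac{\partial n}{\partial\Omega}\Big)dK
=\frac{\pi^4\kappa^3(k_BT)^6}{126\,\hbar^5}\,\gamma^{10}\,\overline{\eta^2\tau},
\ee
and this is (\ref{Dprime}). At $M=0$ we have $\tau=1$, and the effect is to
replace the Bohm-Aharonov phase $2\epsilon$ in the Iordanskii force by
$2\epsilon-\epsilon^3/3$. This agrees with the partial-wave result of
Ref.~\cite{furtado}.

\section{Discussion}

We have found that the Magnus and Iordanskii forces keep their familiar form
at every subsonic speed. Stone's conclusion therefore extends well beyond the
range in which he derived it. The reason is, however, not quite the one given
by the eikonal argument. The pole in (\ref{amplitude}) corresponds to a jump
$2\epsilon a|_{\chi=0}$ in the phase across the wake. For a wave travelling
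along $\U$ this is
\be
\frac{\kappa k}{c+U}\Big(1-u\frac Uc\Big).
\ee
Stone's result is the case $u=0$, so compressibility enters already at first
order in $U/c$. By (\ref{Jw}) the extra term is the Magnus force on the change
in density caused by the wave, and it is absorbed into $\rho_{tot}$.

For oblique incidence there is a further difference. The pseudo-momentum
deposited in the wake is perpendicular to the group velocity, while the force
is perpendicular to $\J^w_\infty$. These directions differ unless
$(1+u)\bk\times\U=0$. The balance is transmitted by the mean flow, and is an
example of the ``remote recoil'' of B\"uhler and
McIntyre\cite{buhler,mcintyre}. Equation (\ref{exact}) includes it
automatically.

The independence of $\U$ ends at second order in $\kappa$, and the dependence
is not weak. In helium $u\approx2.84$\cite{abraham}. At $M=0.2$, equations
(\ref{Dpar}) and (\ref{Dperp}) with $s=0$ give $D_\parallel\approx2.0D_0$ and
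$D_\perp\approx3.5D_0$. Most of the increase comes from the change in sound
speed between the fast and slow sides of the vortex. A free vortex drifts at
very small $M$ in the phonon regime, so these effects belong to vortices that
are pinned in a superflow or are being dragged.

The calculation has three limitations. First, it is a perturbation expansion,
and I have not bounded the $O(\kappa^4)$ terms. The expansion needs both
$\epsilon$ and $\epsilon\lambda/\eta$ to be small. It fails in a narrow cone
about $\eta=0$, although the thermal averages that we have used converge
there, and the limit $M\to1$ must be taken after the low temperature limit.

Second, a quantum vortex has $\kappa/cr_0$ of order unity, and its core is not
hydrodynamic. Our coefficients do not depend on the core profile, and a
short-range change in the core alters the amplitude only at relative order
$kr_0$, up to logarithms. I therefore expect them to apply to a real vortex
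for as long as it can be held in steady motion. This is a power-counting
argument, and not a derivation from a microscopic model.

Third, the phonons are ballistic. In this regime (\ref{exact}) shows directly
that the coefficient of $\V_L$ at first order in $\kappa$ is $\rho_{tot}$, and
not the $\rho_s$ of Ref.~\cite{TAN}. On scales longer than the mean free path
the normal fluid is viscous, and its velocity near the vortex differs from
that at infinity\cite{TGVFR}. The present results supply the force near the
vortex, but do not solve that outer problem.

\appendix
\section{The Angular Averages}

Averages over the sphere give $\overline{\eta^2}=2/3$,
$\overline{\eta^4}=8/15$ and $\overline{\eta^6}=16/35$.

For (\ref{Davg}) we put $x=\cos^2\sigma$ and use
$dd'=1-2M\eta\cos\sigma\cos\chi+M^2\eta^2(x-\sin^2\chi)$. Then
\begin{multline}
\eta a=\eta\cos\chi\,\big(1+2\lambda Mx-2s\eta^2\sin^2\chi\big)\\
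-\cos\sigma\Big[\lambda+\lambda M^2\eta^2\big(x-\tfrac12\big)
+M\eta^2\big(1+\tfrac12\lambda M\big)\cos2\chi\Big].
\end{multline}
The first line contains odd harmonics of $\chi$ and the second even ones, so
the cross term averages to zero. Since $s^2=s$, the mean of $\eta^2a^2$ over
$\chi$ and $\eta$ is
\begin{multline}
\tfrac13(1+2\lambda Mx)^2-\tfrac4{15}s(1+2\lambda Mx)+\tfrac4{35}s
+\tfrac4{15}M^2\big(1+\tfrac12\lambda M\big)^2x\\
+\lambda^2x\Big[1+\tfrac43M^2\big(x-\tfrac12\big)
+\tfrac8{15}M^4\big(x-\tfrac12\big)^2\Big].
\end{multline}
We multiply by $1-x$ or by $x$, and replace $x,x^2,x^3,x^4$ by their means
$\frac12,\frac38,\frac5{16},\frac{35}{128}$. The results are (\ref{Dpar}) and
(\ref{Dperp}).

For (\ref{drag}) we put $\xi=\eta\cos\theta$, so that $d=1-M\xi$ and
$|b|^2=1+(\lambda^2d^2-2\lambda d\xi)/\eta^2$. The real part of (\ref{g}) gives
\begin{multline}
\eta g_x=|b|^2\Big[\tfrac12\xi d^2+\tfrac14M\eta^2(1+d)\Big]
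+\lambda d^3\Big(1-\frac{\xi^2}{\eta^2}\Big)\Big(1-\frac{\lambda d\xi}{\eta^2}\Big)\\
+s\Big[\tfrac14\xi\eta^4-\tfrac12\xi\eta^2+\lambda d\big(\xi^2-\tfrac12\eta^2\big)\Big].
\end{multline}
Averaging about the $x$ axis at fixed $\xi$ makes the replacements
\be
\eta^{-4}\to\frac{1+\xi^2}{2|\xi|^3},\quad \eta^{-2}\to\frac1{|\xi|},\quad
\eta^2\to\frac{1+\xi^2}2,\quad \eta^4\to\frac{3+2\xi^2+3\xi^4}8,
\ee
and turns $\eta g_x$ into
\begin{align}
G(\xi)={}&\tfrac12\xi d^2+\tfrac18M(1+\xi^2)(1+d)
+\lambda\Big[d^3(1-2|\xi|)-\tfrac12M\xi d(1+d)\Big]\nonumber\\
&+\lambda^2\Big[\tfrac12d^4\xi|\xi|+\tfrac14Md^2(1+d)\Big]
+s\Big[\tfrac1{32}\xi(3\xi^4-6\xi^2-5)+\tfrac14\lambda d(3\xi^2-1)\Big].
\end{align}
Here $\xi$ is uniform on $[-1,1]$. As checks, $\overline G=0$, and
$6D_0\gamma^9\,\overline{\xi G}$ reproduces (\ref{Dpar}). The drag is
$\frac65D_0\beta^3\,\overline{G/d^5}$. We substitute $\xi=(1-d)/M$ in the
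polynomial terms and use
\begin{gather}
\overline{d^{-1}}=\frac{\tanh^{-1}M}M,\quad\overline{d^{-2}}=\gamma^2,\quad
\overline{d^{-3}}=\gamma^4,\quad
\overline{d^{-4}}=\gamma^6\big(1+\tfrac13M^2\big),\nonumber\\
\overline{d^{-5}}=\gamma^8(1+M^2),\quad
\overline{|\xi|/d^2}=\gamma^2-\frac\ell2,\quad
\overline{\xi|\xi|/d}=\frac{\ell-1}{2M}.
\end{gather}
The terms of $G$ proportional to $1$, $\lambda$, $\lambda^2$ and $s$ then give
$f_0$, $f_1$, $f_2$ and $f_3$.

For (\ref{tau}) we note that, when $s=0$, the kernel $a$ has rank at most four:
\be
a=\sum_{m,n=1,3}\Big[({\sf a}_+)_{mn}\cos\frac{m\theta'}2\cos\frac{n\theta}2
+({\sf a}_-)_{mn}\sin\frac{m\theta'}2\sin\frac{n\theta}2\Big].
\ee
With $\nu=M\eta/2$ the two matrices are
\be
{\sf a}_\pm={\sf B}\mp\frac\lambda\eta\,{\sf e}_\pm{\sf e}_\pm^T,\qquad
{\sf B}=\begin{pmatrix}1&-\nu\\-\nu&0\end{pmatrix},\qquad
{\sf e}_\pm=\begin{pmatrix}1\mp\nu\\-\nu\end{pmatrix}.
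\ee
The phases $e^{-i\chi}$ cancel in $\Tr w^3$, and each basis function has mean
square $\frac12$. Thus $\Tr w^3=-2\epsilon^3\tau$ with
$\tau=\frac12(\Tr{\sf a}_+^3+\Tr{\sf a}_-^3)$. Now
\be
\Tr{\sf a}_\pm^3=\Tr{\sf B}^3
\mp\frac{3\lambda}\eta\,{\sf e}_\pm^T{\sf B}^2{\sf e}_\pm
+\frac{3\lambda^2}{\eta^2}\,|{\sf e}_\pm|^2\,{\sf e}_\pm^T{\sf B}{\sf e}_\pm
\mp\frac{\lambda^3}{\eta^3}\,|{\sf e}_\pm|^6 ,
\ee
where ${\sf B}^2={\sf B}+\nu^2$, $\Tr{\sf B}^3=1+3\nu^2$,
$|{\sf e}_\pm|^2=1\mp2\nu+2\nu^2$ and
${\sf e}_\pm^T{\sf B}{\sf e}_\pm=1\mp2\nu+3\nu^2\mp2\nu^3$. Therefore
\be
\tau=1+3\nu^2+\frac{6\lambda}\eta\nu(1+2\nu^2)
+\frac{3\lambda^2}{\eta^2}(1+9\nu^2+10\nu^4)
+\frac{\lambda^3}{\eta^3}(6\nu+32\nu^3+24\nu^5),
\ee
which is (\ref{tau}).

\begin{thebibliography}{99}

\bibitem{iordanskii} S.~V.~Iordanskii, Sov. Phys. JETP {\bf 22}, 160 (1966).

\bibitem{fetter} A.~L.~Fetter, Phys. Rev. {\bf 136}, A1488 (1964).

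\bibitem{pitaevskii} L.~P.~Pitaevskii, Sov. Phys. JETP {\bf 8}, 888 (1959).

\bibitem{sonin} E.~B.~Sonin, Phys. Rev. B {\bf 55}, 485 (1997).

\bibitem{TAN} D.~J.~Thouless, P.~Ao and Q.~Niu, Phys. Rev. Lett. {\bf 76}, 3758 (1996).

\bibitem{wexlerthouless} C.~Wexler and D.~J.~Thouless, Phys. Rev. B {\bf 58}, R8897 (1998).

\bibitem{flaig} M.~Flaig and U.~R.~Fischer, cond-mat/0608053.

\bibitem{furtado} C.~Furtado, A.~M.~de~M.~Carvalho, L.~C.~Garcia de Andrade and F.~Moraes, arXiv:2611.24298.

\bibitem{stone} M.~Stone, Phys. Rev. B {\bf 61}, 11780 (2000); cond-mat/9909313.

\bibitem{volovik} G.~E.~Volovik, JETP Lett. {\bf 67}, 881 (1998).

\bibitem{sonin2} E.~B.~Sonin, cond-mat/0104221.

\bibitem{carter} B.~Carter, D.~Langlois and R.~Prix, cond-mat/0101291.

\bibitem{sourie} A.~Sourie and N.~Chamel, arXiv:2202.06011.

\bibitem{alshits} V.~I.~Al'shits and V.~L.~Indenbom, Usp. Fiz. Nauk {\bf 115}, 3 (1975).

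\bibitem{blaschke} D.~N.~Blaschke, arXiv:1804.01586.

\bibitem{unruh} W.~G.~Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).

\bibitem{shelankov} A.~L.~Shelankov, Europhys. Lett. {\bf 43}, 623 (1998).

\bibitem{glauert} H.~Glauert, Proc. Roy. Soc. A {\bf 118}, 113 (1928).

\bibitem{gordon} W.~Gordon, Z. Phys. {\bf 48}, 180 (1928).

\bibitem{buhler} O.~B\"uhler and M.~E.~McIntyre, J. Fluid Mech. {\bf 492}, 207 (2003).

\bibitem{mcintyre} M.~E.~McIntyre, arXiv:1901.11525.

\bibitem{abraham} B.~M.~Abraham {\it et al.}, Phys. Rev. A {\bf 1}, 250 (1970).

\bibitem{TGVFR} D.~J.~Thouless, M.~R.~Geller, W.~F.~Vinen, J.-Y.~Fortin and S.~W.~Rhee, Phys. Rev. B {\bf 63}, 224504 (2001).

\end{thebibliography}

\end{document}
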